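\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\hR}{\hat R}
\newcommand{\tZ}{\tilde Z}
\newcommand{\bm}{\mathbf m}
\newcommand{\ba}{\mathbf a}
\newcommand{\pr}[2]{\noindent{\em Proof of #1~\ref{#2}.} }
\newcommand{\qed}{\hfill$\Box$}

\begin{document}

\begin{center}
{\large\bf The $osp(1|2)$ Weight System, Eighth Roots of Unity and the
Range of the Melvin-Morton Expansion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
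\end{center}

\begin{abstract}
L.~Rozansky proved that the lines of the Melvin-Morton expansion of the
colored Jones polynomial are rational functions, with integer numerators
and with powers of the Alexander polynomial as denominators. We show that
the expansion also obeys a short list of 2-adic identities, and that this
list is complete.

An integer power series in two variables agrees up to every finite order
with the expansion of some knot if and only if it satisfies these
identities. We give the same kind of description for the whole lines of
knots with trivial Alexander polynomial. Whole lines with denominators are
realized after multiplication by a power of one explicit factor, and this
factor cannot be omitted.
\end{abstract}

\section{Introduction}\label{s1}

Let $V_\alpha(K;q)$ be the colored Jones polynomial of a zero-framed knot
$K\subset S^3$, where $\alpha$ is the dimension of the $sl_2$ module and the
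value on the unknot $O$ is 1. We use the variables
\[
t=q^\alpha,\qquad x=t+t^{-1}-2,\qquad h=q-1
\]
and the abbreviations
\[
x_j=q^j+q^{-j}-2,\qquad \sigma_j=x-x_j,\qquad X=x(x+4)=t^2+t^{-2}-2 .
\]
The Alexander polynomial is regarded as an element $\Delta_K(x)$ of
$1+x\ZZ[x]$. By a theorem of Seifert (see \cite{Le}), every element of this
set is the Alexander polynomial of a knot.

P.~Melvin and H.~Morton \cite{MM} expanded $V_\alpha$ in $h$ and $\alpha$.
D.~Bar-Natan and S.~Garoufalidis \cite{BG} proved their conjecture that the
first line of this expansion is $1/\Delta_K$. L.~Rozansky then found the
form of all the lines.

\begin{theorem}[\cite{Ro}]\label{t1.1}
There are polynomials $P^{(n)}(K)\in\ZZ[x]$, with $P^{(0)}=1$, such that the
series
\begin{equation}\label{1.1}
V_K(t,q)=\sum_{n\ge0}\frac{P^{(n)}(K)}{\Delta_K^{2n+1}}\,h^n
=\sum_{m,n\ge0}d^{(n)}_m(K)\,x^mh^n
\end{equation}
becomes the Taylor series of $V_\alpha(K;q)$ when $t=q^\alpha$. In
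particular, all $d^{(n)}_m(K)$ are integers.
\end{theorem}

This theorem has been extended in several ways. A.~Kricker \cite{Kr} and
Garoufalidis and Kricker \cite{GK1} lifted the rationality to the Kontsevich
integral. K.~Habiro \cite{Ha} refined the integrality by his cyclotomic
expansion. S.~Willetts \cite{Wi} (see also \cite{MW}) evaluated $V_K$ at
roots of unity $q$. Garoufalidis and C.~Wheeler \cite{GW} obtained rational
expansions at all roots of unity and glued them into an element of a Habiro
ring. For type $A$ in higher rank see \cite{FZ}.

All these results are necessary conditions. They do not say which series
come from knots. In the other direction, the clasper surgeries of
\cite{GR,GK1} change the $n$th line while fixing the lower ones, but a graph
with $2n$ vertices changes it only by a multiple of $2^n$. The gap between
what is allowed and what is realized thus grows with $n$. Our purpose is to
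close it and obtain an analog of Seifert's theorem for the whole expansion.

Let $R$ be either $\ZZ[[x]]$ or a ring $R_\Delta=\ZZ[x,\Delta^{-1}]$ with
$\Delta\in1+x\ZZ[x]$. Let $\hR\subset\ZZ_2[[x]]$ be its 2-adic completion. A
series $F=F(t,q)\in R[[h]]$ converges 2-adically when $t$ and $q$ are roots
of unity whose orders are powers of 2. The series $F(-t,-q)$, defined by the
substitution $x\to-4-x$, $h\to-2-h$, converges in $\hR[[h]]$. For invertible
$F$ we put
\begin{equation}\label{1.2}
E_F=\frac{F(-t,-q)\,F(t,q^3)}{F(t^2,q^3)}
=E_0(x)+E_1(x)h+E_2(x)h^2+\cdots\in\hR[[h]].
\end{equation}
Let $\zeta$ be a primitive eighth root of unity and $i=\zeta^2$. Let
$\epsilon=(-1)^d$, where $d$ is the coefficient of $x$ in $F(t,1)$. We call
an invertible series $F$ {\em admissible over $R$} if
\begin{gather}
F(q,q)=1,\label{A1}\\
E_0=1,\qquad x^3(x+4)\ \mbox{divides}\ E_1,\qquad E_2'(0)=0,\label{A2}\\
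E_1'(-3)=0\quad\mbox{in the case where $R=R_\Delta$ and $\Delta(-3)$ is odd},
\label{A3}\\
F(-1,i)=\epsilon,\label{A4}\\
F(\zeta^3,\zeta)=F(\zeta^3,\zeta^{-1}),\qquad
F(-1,\zeta)=\epsilon\,F(i,\zeta^{-1}).\label{A5}
\end{gather}

\begin{theorem}\label{t1.2}
For every knot $K$, the series $V_K$ is admissible over each ring $R$ as
above which contains $1/\Delta_K$.
\end{theorem}

For example, the trefoil with $V_2=q+q^3-q^4$ has
\[
E_1=-\frac{x^3(x+4)(x+3)^2}{(1+x)^2(1+X)^2},\qquad
V_4(\zeta)=-V_2(\zeta^{-1})=-1+i\sqrt2\quad(\zeta=e^{i\pi/4}).
\]

Our main result says that there are no further conditions.

\begin{theorem}\label{t1.3}
{\rm(a)} A series $F\in\ZZ[[x,h]]$ is admissible over $\ZZ[[x]]$ if and only
if for every $N$ there is a knot $K\subset S^3$ such that
\[
V_K\equiv F\pmod{(x,h)^N}.
\]
{\rm(b)} A series $F\in1+h\,\ZZ[x][[h]]$ is admissible over $\ZZ[x]$ if and
only if for every $N$ there is a knot $K\subset S^3$ such that
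\[
V_K\equiv F\pmod{h^N}.
\]
{\rm(c)} A series $F\in R_\Delta[[h]]$ with $F(t,1)=1/\Delta$ is admissible
over $R_\Delta$ if and only if for every $N$ there are a knot $K\subset S^3$
and an integer $k\ge0$, divisible by $2^N$, such that
\begin{equation}\label{1.8}
V_K\equiv F\cdot\left(\frac{\Delta(x_1)}{\Delta(x)}\right)^k\pmod{h^N}.
\end{equation}
\end{theorem}

Part (a) determines all equations and all congruences satisfied by finitely
many of the integers $d^{(n)}_m(K)$. Part (b) determines all sequences
$P^{(1)},\ldots,P^{(n)}$ of knots with $\Delta_K=1$. One would like to take
$k=0$ in part (c), at least when the denominators of $F$ are those of
Theorem~\ref{t1.1}. This fails for every nontrivial $\Delta$.

\begin{proposition}\label{p1.1}
For every $\Delta\ne1$ there is a series
$\sum_nP_n\Delta^{-2n-1}h^n$, with $P_n\in\ZZ[x]$ and $P_0=1$, which is
admissible over $R_\Delta$ but is not an $h$-adic limit of series $V_K$.
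\end{proposition}

Theorem~\ref{t1.3} replaces the factor $2^n$ mentioned above by a constant.

\begin{corollary}\label{c1.1}
Let $n\ge3$. If two knots $K,K'$ have the same Alexander polynomial and the
same $P^{(1)},\ldots,P^{(n-1)}$, then $P^{(n)}(K')-P^{(n)}(K)\in2x\ZZ[x]$.
For each $K$, every element of $32x\Delta_K^{2n}\ZZ[x]$ occurs as such a
difference.
\end{corollary}

Some of the conditions are known. Equation (\ref{A1}) says that $V_1=1$, and
(\ref{A4}) is H.~Murakami's formula for the Arf invariant \cite{Mu}. The
relation $E_0=1$ is a case of the formula of \cite{Wi}. The vanishing of
$E_1(-4)$ corresponds to the agreement of two formulas for the Casson-Walker
invariant of the double branched cover \cite{Mul,GK2}. The identities
(\ref{A5}) reflect the time reversal symmetry of the even part of the level 6
theory \cite{FCV,BGH}. We prove the second of them by the method applied to
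similar identities in \cite{MPS}. The principal new point is that the list
is complete.

\noindent{\em Outline of the proof.}
Near $q=1$ the colored Jones polynomial is the Kontsevich integral with
$sl_2$ weights. Near $q=-1$ it is the same integral with $osp(1|2)$ weights.
Comparing the two weights on small graphs gives (\ref{A2}) and (\ref{A3}).

For the converse we filter by powers of $q^2-1$ rather than $q-1$. The factor
$2^n$ is then explained as the value of $(q+1)^n$ at $q=1$. The leading term
of a clasper surgery becomes a pair, formed by the $sl_2$ weight and the
$osp(1|2)$ weight of a graph. We compute the closure of the group generated
by these pairs and find that it is cut out exactly by the conditions above.
Successive approximation gives parts (a) and (b). In part (c) it gives a
quotient of the expansions of two knots, and a convexity argument removes the
denominator.

Section~\ref{s2} introduces the two weight systems, and Section~\ref{s3}
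proves Theorem~\ref{t1.2}. In Section~\ref{s4} we construct knots with a
prescribed leading term. The approximation is carried out in
Section~\ref{s5}, and Section~\ref{s6} deals with the poles. The Discussion
describes what remains open. The weights of particular graphs are computed in
the Appendix.

\section{The colored Jones polynomial near $q=1$ and $q=-1$}\label{s2}

\subsection{Two weight systems}

Put $\fg_+=sl_2$ and $\fg_-=osp(1|2)$. The roots of $\fg_+$ are $\pm\beta$.
The superalgebra $\fg_-$ has odd roots $\pm\beta$ and even roots $\pm2\beta$.
We normalize the invariant forms by $(\beta,\beta)=2$. In both cases the
Casimir element acts on the irreducible module $M_\alpha$ of dimension
$\alpha$ as $(\alpha^2-1)/2$. For $\fg_-$ only odd $\alpha$ occur. We take the
zero weight vectors to be even, and then tensor products obey the usual
Clebsch-Gordan rule.

The adjoint modules are $M_3$ and $M_5$, with Casimir eigenvalues 4 and 12
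and superdimensions 3 and 1. Hence the theta graph has weight 12 in both
cases. Replacing a vertex of a diagram by a triangle multiplies its weight by
half of the adjoint Casimir eigenvalue, that is, by 2 for $\fg_+$ and by 6
for $\fg_-$.

We regard the Kontsevich integral $Z(K)$, through the symmetrization map, as
a series of unitrivalent diagrams. By \cite{BLT}, $Z(O)=\Omega$ is an
exponential of even wheels, and symmetrization composed with the operator
$\partial_\Omega$ of gluing all legs of $\Omega$ is an isomorphism of
algebras. Put $Z^\circ=\partial_\Omega^{-1}Z$. Both $Z$ and $Z^\circ$ are
exponentials of series of connected diagrams, none of which is a tree.

The {\em Euler degree} of a diagram is minus its Euler characteristic. A
diagram $D$ of Euler degree $n$ with $m$ legs has degree $m+n$, and its
weight is an invariant polynomial of degree $m$ on $\fg_\pm^*$. Let
$W_\pm(D)$ be $\eta^n$ times the value of this polynomial at $\xi\beta/2$.

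The following is a form of the known relation between the quantum invariants
of $osp(1|2)$ and $so(3)$; compare \cite{Cl}.

\begin{proposition}\label{p2.1}
In $\QQ_2[[\xi,\eta]]$ we have
\begin{equation}\label{2.1}
V_K(\pm e^\xi,\pm e^\eta)=W_\pm(Z^\circ(K))\,/\,W_\pm(Z^\circ(O)).
\end{equation}
\end{proposition}

\pr{Proposition}{p2.1}
It is enough to take $\xi=\alpha\eta$ with $\alpha$ odd and positive. The
left side is then $V_\alpha(K;\pm e^\eta)$. Let $J_\pm$ be the invariant of
framed colored links obtained from the Kontsevich integral by the weight
system of $\fg_\pm$, with a factor $\eta^d$ in degree $d$.

The invariant polynomials on $\fg_\pm^*$ are generated by the weight of the
strut (see \cite{Pi} for $\fg_-$). The operator $\partial_\Omega$ adds $1/24$
of the theta graph to the strut, so the result acts on $M_\alpha$ as
$\alpha^2/2=(\alpha\beta/2,\alpha\beta/2)$. By multiplicativity, the right
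side of (\ref{2.1}) is $J_\pm(K;M_\alpha)/J_\pm(O;M_\alpha)$.

Let $D_L(a,s)$ be the Kauffman polynomial, with
$D_{L_+}-D_{L_-}=s(D_{L_0}-D_{L_\infty})$, curl factor $a$ and
$D_\emptyset=1$. The Jones invariant of a link with all colors 3 is
$D_L(q^2,q-q^{-1})$. Consider the weight system in which a closed loop is $N$
and a chord is $\kappa$ times the difference of the transposition and the
contraction. By \cite{LM1}, it sends the Kontsevich integral to
$D_L(v^{N-1},v-v^{-1})$ with $v=e^{\kappa\eta/2}$. In each degree this is an
identity of polynomials in $N$, so it holds for all $N$.

The module $M_3$ is the vector representation of $so(3)$ or $osp(1|2)$. It
gives this weight system with $N=3$ or $N=-1$, and $\kappa(N-1)=4$. In both
cases $(v^{N-1},v-v^{-1})=(q^2,q-q^{-1})$ for $q=\pm e^\eta$. Thus $J_\pm$ is
the Jones invariant at $q=\pm e^\eta$ on links colored by $M_3$. For odd
$\alpha$, the module $M_\alpha$ is the same integer polynomial in $M_3$ for
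both algebras. The cabling formula \cite{LM2} completes the proof.\qed

\subsection{The rational form of the Kontsevich integral}

A {\em bead} on an oriented edge is a function of $t$. It stands for the
series of diagrams obtained by replacing $t$ with the exponential of a leg.
The theorem of \cite{Kr,GK1} states that
\begin{equation}\label{2.2}
Z(K)=\Omega\cdot\exp\left(-\tfrac12\,\bigcirc_{\log\Delta_K}\right)\cdot
\sum_{n\ge0}\tZ_n(K),\qquad \tZ_0=1 .
\end{equation}
Here the circle carries the bead $\log\Delta_K$, and $\tZ_n$ is a finite
$\QQ$-linear combination of beaded trivalent graphs with $2n$ vertices. By
construction, each bead is a Laurent polynomial times at most one entry of
the inverse of a presentation matrix of the Alexander module. So it lies in
$\delta^{-1}\QQ[t^{\pm1}]$ whenever $\delta$ annihilates that module.

Under $W_\pm$, with $t=e^\xi$, a bead $b(t)$ acts on vectors of weight
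$j\beta$ as $b(t^j)$. For a beaded graph $\Gamma$ with $2n$ vertices we write
\[
W_\pm(\Gamma)=(2\eta)^n\,w_\pm(\Gamma).
\]
Gluing a wheel with $2k$ legs raises the Euler degree by $2k$. Therefore
(\ref{2.1}) and (\ref{2.2}) give
\begin{gather}
V_K(t,1)=\frac1{\Delta_K(x)},\qquad
V_K(-t,-1)=\frac{\Delta_K(x)}{\Delta_K(X)},\label{2.3}\\
\frac{V_K(\pm t,\pm e^\eta)}{V_K(\pm t,\pm1)}
=\sum_{n\ge0}(2\eta)^n\left(w_\pm(\tZ_n)+r_n^\pm\right).\label{2.4}
\end{gather}
Here $r^\pm_0=r^\pm_1=0$ and, for fixed $\Delta_K$, the term $r^\pm_n$ is a
linear function of $\tZ_0,\ldots,\tZ_{n-2}$.

\begin{lemma}\label{l2.1}
If $\delta\in1+x\ZZ[x]$ annihilates the Alexander module of $K$, then the
coefficient of $\eta^n$ in $\log(\Delta_KV_K(t,e^\eta))$ lies in
$\delta^{-2n}\QQ[x]$.
\end{lemma}

\pr{Lemma}{l2.1}
The $sl_2$ weights at a vertex are $\beta,-\beta,0$. As observed in
\cite{Ro2}, exactly $2n$ of the $3n$ edges therefore carry roots. Hence
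$S=\sum_nW_+(\tZ_n)$ belongs to the ring
$\QQ[t^{\pm1/2}][[\eta\delta^{-2}]]$.

On invariant functions on $sl_2^*$ the operator $\partial_\Omega^{-1}$ is a
power series in the Laplacian. So it acts as
$\xi^{-1}\Phi(\eta^2\partial_\xi^2)\,\xi$ for a series $\Phi$ with
$\Phi(0)=1$. With $z=t^{1/2}-t^{-1/2}$ we have $W_+(\Omega)=z/\xi$, and
\[
\Phi(\eta^2/4)\,z\,V_K=\Phi(\eta^2\partial_\xi^2)\,(zS/\Delta_K).
\]
Every root of $\Delta_K$ is a root of $\delta$, so the operator
$\Delta_K\,\eta\partial_\xi\,\Delta_K^{-1}$ preserves our ring. Thus
$z\Delta_KV_K$ belongs to it. The coefficients of $V_K$ are rational
functions of $x$ which are regular at $x=0$, and the lemma follows.\qed

\subsection{The theta graph}

Orient the three edges of the theta graph in the same direction. A linear
combination of theta graphs with beads $b_1,b_2,b_3$ is described by the same
combination $\phi$ of the products $b_1(t_1)b_2(t_2)b_3(t_3)$, restricted to
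$t_1t_2t_3=1$. Let $\Theta$ be the sum of the twelve images of $\phi$ under
permutations and simultaneous inversion of the $t_j$.

\begin{lemma}\label{l2.2}
The weights of this combination are given by
\begin{align*}
2w_+&=\Theta(t,t^{-1},1),\\
2w_-&=4\Theta(t^2,t^{-2},1)-\Theta(t,t^{-1},1)-2\Theta(t,t,t^{-2}).
\end{align*}
\end{lemma}

\pr{Lemma}{l2.2}
We have $2w_\pm=\sum c_\pm(j_1,j_2,j_3)\,\phi(t^{j_1},t^{j_2},t^{j_3})$,
where the $j_k\beta$ are weights of $\fg_\pm$ with sum zero. The coefficients
are invariant under permutations and under a common change of sign. The
coefficient of $(j,-j,0)$ is $(j\beta,j\beta)$, with a minus sign for an odd
root. Only one more orbit occurs for $\fg_-$. Each orbit has six elements and
the sum of all coefficients is 12. Hence
\begin{equation}\label{2.5}
\begin{gathered}
c_+(1,-1,0)=2,\\
c_-(1,-1,0)=-2,\qquad c_-(2,-2,0)=8,\qquad c_-(1,1,-2)=-4,
\end{gathered}
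\end{equation}
which proves the lemma.\qed

\section{The identities}\label{s3}

In this section we prove Theorem~\ref{t1.2}. Equation (\ref{A1}) is clear.

\subsection{Comparison of the two expansions}

The relation $E_0=1$ follows from (\ref{2.3}).

The middle edge of a dumbbell graph carries zero weight, so its bead can be
replaced by a constant. The IHX relation then turns the dumbbell into theta
graphs. Thus the weights of $\tZ_1(K)$ are given by Lemma~\ref{l2.2}, with a
rational function $\Theta$ which is regular where no $t_j$ is a root of the
Alexander polynomial. Roots of unity of order at most 3 are not such roots.
By (\ref{A1}) we have $\Theta(1,1,1)=0$, and by (\ref{2.4})
\begin{equation}\label{3.1}
\begin{split}
E_1&=2w_-+6\big(w_+(x)-w_+(X)\big)\\
&=\Theta(t^2,t^{-2},1)+2\Theta(t,t^{-1},1)-2\Theta(t,t,t^{-2}).
\end{split}
\end{equation}

At $t=-1$, that is, at $x=-4$, the first term vanishes and the other two
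cancel.

Near $t=1$ put $t_j=e^{\xi_j}$ and $Q=\frac12\sum\xi_j^2$. The invariants of
our group of order 12 are generated in degrees 2 and 6. So
$\Theta=c_1Q+c_2Q^2$ up to terms of order 6. In the three terms of
(\ref{3.1}), $Q$ equals $4\xi^2$, $\xi^2$ and $3\xi^2$. Since $4+2-6=0$ and
$16+2-18=0$, we get $E_1=O(x^3)$.

The value $x=-3$ corresponds to a primitive cube root of unity $t=\omega$.
The first two terms of (\ref{3.1}) have opposite derivatives there, because
$\Theta(t,t^{-1},1)$ is invariant under $t\to t^{-1}$ and
$\omega^2=\omega^{-1}$. The point $(\omega,\omega,\omega)$ is an isolated
fixed point of the cyclic permutation, so it is critical for $\Theta$. Hence
$E_1'(-3)=0$.

These statements about the rational function $E_1$ give the required
statements in $\hR$. Indeed, evaluation at $x=0$ and $x=-4$ is defined on
$\hR$, with kernels $(x)$ and $(x+4)$. The same holds for $x=-3$ when
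(\ref{A3}) applies.

Finally, let $\gamma_\pm$ be the coefficient of $\xi^2\eta^2$ in
$\log V_K(\pm e^\xi,\pm e^\eta)$. By (\ref{2.1}) it comes from connected
diagrams of degree 4 with two legs. Their space is one-dimensional \cite{BN}.
It is spanned by the wheel with two legs in which a vertex has twice been
replaced by a triangle. The weights of that wheel are $2\xi^2$ and
$(8-2)\xi^2$. Therefore $\gamma_-=27\gamma_+$, and the coefficient of
$\xi^2\eta^2$ in $\log E_{V_K}$ is $\gamma_-+9\gamma_+-36\gamma_+=0$. Since
$E_0=1$ and $E_1=O(x^3)$, this coefficient equals $E_2'(0)$. We have proved
(\ref{A2}) and (\ref{A3}).

\subsection{Fourth and eighth roots of unity}

The equality $V_K(q^\alpha,q)=V_\alpha(K;q)$ in $\ZZ[[h]]$ can be evaluated
2-adically at $q=i$ and $q=\zeta^{\pm1}$. Since $\epsilon=(-1)^{{\rm Arf}K}$,
condition (\ref{A4}) is the formula $V_2(K;i)=(-1)^{{\rm Arf}K}$ of
\cite{Mu}. Condition (\ref{A5}) is the following statement, in which we may
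take $\zeta=e^{i\pi/4}$.

\begin{proposition}\label{p3.1}
For every knot,
\[
V_3(K;\zeta)=V_3(K;\zeta^{-1}),\qquad
V_4(K;\zeta)\,V_2(K;i)=V_2(K;\zeta^{-1}).
\]
\end{proposition}

\pr{Proposition}{p3.1}
The skein relation gives $D_L(-a,-s)=(-1)^cD_L(a,s)$ for a diagram with $c$
crossings, and $c$ is even when the writhe is zero. At $q=\zeta^{\pm1}$ we
have $(q^2,q-q^{-1})=\pm(i,i\sqrt2)$. This proves the first identity.

Let $\cC_r$ be the semisimple ribbon category of quantum $sl_2$ at
$q=e^{2\pi i/r}$. Its simple objects $M_1,\ldots,M_{r-1}$ have dimensions
$\sin(\pi\alpha/r)/\sin(\pi/r)$ and twists $e^{2\pi i(\alpha^2-1)/4r}$, and
$M_{r-1}\otimes M_\alpha=M_{r-\alpha}$. In $\cC_8\boxtimes\cC_4$ consider
\[
Y=M_4\boxtimes M_2,\qquad B=M_7\boxtimes M_3 .
\]
The object $B$ has order 2, dimension 1 and twist 1, and $B\otimes Y\cong Y$.
It follows that its double braiding with $Y$ is trivial.

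We may therefore de-equivariantize the subcategory generated by $Y$ with
respect to $B$ \cite{Br}. This gives a ribbon functor $\Psi$ to a semisimple
ribbon category, with
\[
{\rm Hom}(\Psi A,\Psi A')={\rm Hom}(A,A')\oplus{\rm Hom}(A,B\otimes A').
\]
Thus $\Psi Y$ is a sum of two simple objects $Y_\pm$. Endomorphisms from the
second summand have trace zero, so both objects have dimension
$d=\frac12\dim Y=2\cos(\pi/8)$. A long knot acts on $Y$, and hence on $Y_+$,
by the scalar $V_4(K;\zeta)V_2(K;i)$.

No simple summand of $Y\otimes Y$ is fixed by $B$, so these summands remain
simple under $\Psi$. Their dimensions are 1 or $1+\sqrt2$, and those of
dimension 1 have twist $\pm1$. As $d^2=2+\sqrt2$, the object $Y_+\otimes Y_+$
has exactly one summand of each dimension. Let $\nu_1,\nu_2$ be the
corresponding eigenvalues of the braiding divided by the twist
$\vartheta=e^{2\pi i\cdot21/32}$ of $Y_+$. The ribbon axioms give
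\[
|\nu_1|=|\nu_2|=1,\qquad \nu_1+(1+\sqrt2)\,\nu_2=d,\qquad
\nu_1^2=\pm\vartheta^{-4}=\pm\zeta^3 .
\]
The first two conditions have exactly two solutions. They are
$(-q^{-3/2},q^{-1/2})$ with $q^{1/2}=e^{\pm i\pi/8}$, the eigenvalues for the
Jones polynomial at $q=\zeta^{\pm1}$. The third condition selects
$q=\zeta^{-1}$. The link invariant of $Y_+$ therefore satisfies the skein
relation of the Jones polynomial at $\zeta^{-1}$, which proves the second
identity.\qed

\section{Knots with a prescribed leading term}\label{s4}

We use three facts about surgery on Y-graphs (claspers) whose leaves are
null-homologous in the complement of a knot in a homology sphere.

\begin{itemize}
\item The surgery preserves the Alexander module \cite{GR}.
\item It has no effect if a zero-framed leaf bounds a disc whose interior is
disjoint from the knot and from all the Y-graphs \cite{GGP}.
\item For $s$ Y-graphs, form the alternating sum of $\tZ=\sum\tZ_n$ over the
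surgeries on all subsets. Up to a sign and to graphs with more than $s$
vertices, it equals the sum over all ways of joining the $3s$ leaves in
pairs, where each pair becomes an edge whose bead is the equivariant linking
number of the two leaves (\cite{GK1}, \cite[Theorem 1.1]{Mo}).
\end{itemize}

Let $\delta\in1+x\ZZ[x]$. A {\em test graph over $\delta$} is a connected
trivalent graph without self-loops, with beads in $\delta^{-1}\ZZ[t^{\pm1}]$.
We require that each bead either equals 1 or vanishes at $t=1$. Edges of the
second kind are called {\em special}, and there must be at least one of them.
The next proposition is a variant of the realization arguments of
\cite{Le,GR,GK1}, arranged so that all the knots lie in $S^3$.

\begin{proposition}\label{p4.1}
Let $\Gamma$ be a test graph over $\delta$ with $2n$ vertices. There are
knots $K(\bm)\subset S^3$, $\bm\in\ZZ_{\ge0}^{2n}$, with the following
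properties.

{\rm(i)} They have the same Alexander module, a sum of copies of
$\ZZ[t^{\pm1}]/(\delta)$.

{\rm(ii)} For $j\le n$ the coefficient of $\eta^j$ in
$\log V_{K(\bm)}(\pm t,\pm e^\eta)$ is a polynomial in $\bm$ of degree at
most $2j$. For $j=n$ its part of degree $2n$ is
$2^nw_\pm(\Gamma)\,m_1\cdots m_{2n}$.

{\rm(iii)} If $\delta=1$ and $\bm\in\{0,1\}^{2n}$ has a zero entry, then
$K(\bm)$ is the unknot.
\end{proposition}

\pr{Proposition}{p4.1}
In a ball disjoint from $O$ place one Y-graph for each vertex of $\Gamma$, so
that each edge corresponds to two zero-framed leaves. For an edge with bead 1
these leaves form a small Hopf link. For a special edge they are unlinked
circles $\ell,\ell'$ bounding small discs, and we add a split zero-framed
Hopf link $\mu\cup\mu'$.

Since $x$ divides $\delta-1$, the bead of a special edge can be written as
$c+xc'/\delta$, where $c,c'\in\ZZ[t^{\pm1}]$ and $c(1)=0$. If $\delta=1$, we
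take $c'=0$ and omit $\mu,\mu'$.

Consider the move which band-sums $O$ and two other curves with the three
components of a small Borromean link. Deleting any one of the three curves
undoes it. The move changes the equivariant linking number of the two other
curves by $\pm t^a(t-1)$ and changes no other linking number. The sign and
$a$ can be chosen freely by means of the bands. We keep the bands used for
one edge away from the discs bounded by the leaves of the other edges. By such
moves we arrange, for each special edge,
\[
{\rm lk}(\ell,\ell')=c,\quad {\rm lk}(\mu,\mu')=\delta,\quad
{\rm lk}(\ell,\mu)=t^{-1}-1,\quad {\rm lk}(\mu',\ell')=(t-1)c'.
\]
Surgery on all the curves $\mu,\mu'$ gives a knot $K(\mathbf0)\subset S^3$.
Its Alexander module is presented by blocks
$\left(\begin{smallmatrix}0&\delta\\ \delta&0\end{smallmatrix}\right)$. The
linking number of $\ell$ and $\ell'$ becomes
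$c-(t^{-1}-1)(t-1)c'/\delta$, which is the required bead. All self-linking
numbers of leaves, and all linking numbers between leaves of different edges,
are zero.

Let $K(\bm)$ be the result of surgery on $m_v$ parallel copies of the $v$th
Y-graph, for all $v$. If we forget the knot, all the moves are undone. The
copies at an end of a special edge then have trivial leaves and can be
removed. This frees the leaves at the adjacent vertices, and so on. As
$\Gamma$ is connected, the ambient manifold is $S^3$, and (i) holds. If
$\delta=1$ and one Y-graph is absent, the leaves paired with its leaves are
trivial even in the presence of the knot. The same propagation proves (iii).

Let $[\ba]$ be the alternating sum for $a_v$ copies of the $v$th Y-graph,
with the plus sign at the full set. Sets of equally many parallel copies are
isotopic, so
\[
\tZ(K(\bm))=\sum_{\ba}\,[\ba]\,\prod_v\binom{m_v}{a_v}.
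\]
Every graph in $[\ba]$ has at least $|\ba|$ vertices. A nonzero pairing of
all the leaves requires $a_v=a_{v'}$ for adjacent vertices, and hence for all
vertices. Therefore $\tZ_j(K(\bm))$ is a polynomial of degree less than $2j$
for $0<j<n$. For $j=n$ its top part is $\pm m_1\cdots m_{2n}\Gamma$. If the
sign is wrong, we repeat the construction with one special bead negated. Now
(ii) follows from (\ref{2.4}).\qed

Put
\[
U_\Gamma=\prod_{\bm\in\{0,1\}^{2n}}V_{K(\bm)}^{(-1)^{|\bm|}}.
\]
By (ii),
\begin{equation}\label{4.1}
U_\Gamma(\pm t,\pm e^\eta)=1+(2\eta)^nw_\pm(\Gamma)+O(\eta^{n+1}).
\end{equation}
The series $V_K$ is multiplicative under connected sum. So $U_\Gamma$ is a
quotient $V_K/V_{K'}$, where $\Delta_K=\Delta_{K'}$ is a power of $\delta$.
If $\delta=1$, then $K'$ is the unknot by (iii).

\section{Approximation in powers of $q^2-1$}\label{s5}

Let $\cA=R[[h]]$. We give it the $(x,h)$-adic topology if $R=\ZZ[[x]]$ and
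the $h$-adic topology if $R=R_\Delta$. The rings $\cA/(q-1)=R$ and
$\cA/(q+1)=\hR$ carry the quotient topologies. On $\hR$ this is the
$(2,x)$-adic or the 2-adic topology, respectively. Every quantity in
(\ref{A1})--(\ref{A5}) is a uniformly continuous function of $F$, and
$E_{FG}=E_FE_G$. It follows that the admissible series form a closed group.

Let $\cU$ be the monoid generated by the series $U_\Gamma$, where $\Gamma$
runs over test graphs over powers of $\Delta$. For $R=\ZZ[[x]]$ we take
$\Delta=1$ here. The elements of $\cU$ are admissible by Theorem~\ref{t1.2}.
We put
\[
\varpi=q^3-q
\]
and write $o(1)$ for a sequence which tends to zero.

\begin{proposition}\label{p5.1}
Let $F_r$ be a sequence of admissible series with $F_r(t,1)\to1$. For every
$n\ge1$ there are $U_r\in\cU$ such that $F_r/U_r\in1+\varpi^n\cA+o(1)$.
\end{proposition}

The proof rests on a description of the possible leading terms. We define the
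{\em symbol} of $F=1+\varpi^nG$ to be the pair $(f,g)\in R\times\hR$,
\begin{equation}\label{5.1}
f=G(t,1),\qquad g=(-1)^nG(-t,-1)+3^n\big(f(x)-f(X)\big).
\end{equation}
Then $E_F=1+(2h)^ng+O(h^{n+1})$ and $g\equiv f^2\pmod2$. Symbols add under
multiplication of series.

Write the remainder of $g$ modulo $x^3(x+4)$ as
$g(0)+\lambda_1x+\lambda_2x^2+\lambda_3x^3$, and put $\lambda_4=g'(-3)$. If
(\ref{A3}) does not apply, then $x+3$ is a unit of $\hR$, and we omit
$\lambda_4$ everywhere. Let $\lambda(g)$ be the vector of the $\lambda_j$.

For $n\ge3$ let $\Sigma_n$ be the closed group of pairs $(f,g)$ such that
\begin{equation}\label{5.2}
f\in(2x,x^2)R,\qquad g\equiv f^2\pmod2,\qquad g\in(8x,4x^2,x^4)\hR .
\end{equation}
For $\Sigma_2$ we add the condition $\lambda_1=0$. For $\Sigma_1$ we add the
condition $\lambda(g)=0$.

\begin{lemma}\label{l5.1}
If the series $1+\varpi^nG_r+o(1)$ are admissible, then the symbols of
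$1+\varpi^nG_r$ lie in $\Sigma_n+o(1)$. In particular, the symbol of an
admissible series $1+\varpi^nG$ lies in $\Sigma_n$.
\end{lemma}

\pr{Lemma}{l5.1}
We suppress the index $r$ and assume it is large, so that $\epsilon=1$. Since
$\cA/(\sigma_j)=\ZZ[[h]]$, repeated division gives
\[
G=G_0+\sigma_1G_1+\sigma_1\sigma_2\,b+\sigma_1\sigma_2\sigma_3\,c
+\sigma_1\sigma_2\sigma_3\sigma_4\,H,
\]
with $G_0,G_1,b,c\in\ZZ[[h]]$ and $H\in\cA$. Condition (\ref{A1}) gives
$G_0\to0$. Condition (\ref{A4}) then gives $G_1(i)\to0$ in
$\ZZ_2[i]=\ZZ[[h]]/(q^2+1)$. After changing $G$ by $o(1)$, we may assume that
$G_0=0$ and $G_1=(q+q^{-1})a$ with $a\in\ZZ[[h]]$.

Write $a\equiv a_0+a_1q\pmod{q^2-1}$ with $a_0,a_1\in\ZZ_2$, and put
$a_\pm=a_0\pm a_1$. Do the same for $b$ and $c$. Then
\[
f\equiv2a_+x+b_+x^2+c_+x^3\pmod{x^4},
\]
so $f\in(2x,x^2)$. Modulo the ideal $(8x,4x^2,x^4)$ we have
\[
f(X)\equiv2a_+x^2,\qquad
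G(-t,-1)\equiv(2a_-+4b_-)x+b_-x^2-c_-x^3 .
\]
Since $(-3)^n\equiv1\pmod4$, it follows that, modulo the same ideal,
\begin{equation}\label{5.3}
3^{-n}g\equiv4(a_0+b_0-b_1)\,x+2(b_0-a_0-a_1)\,x^2+2c_1x^3 .
\end{equation}

We now use (\ref{A5}). Put $\sqrt2=\zeta+\zeta^{-1}$, so that
$\varpi=-\sqrt2$ at both $q=\zeta^{\pm1}$. For these $q$, the values of $G$
at $t=i,\zeta^3,-1$ are
\[
-2a,\qquad 4(b-a),\qquad -(2+2\sqrt2)a+(4+2\sqrt2)b-4c .
\]
Write $a(\zeta)=a'+a''\zeta$ with $a',a''\in\ZZ_2[\sqrt2]$, and likewise for
$b,c$. Then $a(\zeta)-a(\zeta^{-1})=a''(2\zeta-\sqrt2)$. Up to $o(1)$, the
two equations (\ref{A5}) become
\[
a''=b'',\qquad
a''(2\zeta-\sqrt2)+\sqrt2\,(a'-b')=2(b'-c')+2(b''-c'')\zeta .
\]
Comparing the coefficients of $\zeta$ and 1, we find $c''=o(1)$ and
$a'-b'-a''\equiv0\pmod{\sqrt2}$. Modulo $\sqrt2$ we have $a'\equiv a_0$ and
$a''\equiv a_1$, and likewise for $b,c$. Hence
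\[
c_1\equiv0,\qquad a_1\equiv b_1\equiv a_0+b_0\pmod2 .
\]
By (\ref{5.3}), these congruences are exactly the last condition of
(\ref{5.2}).

Finally, (\ref{A2}) and (\ref{A3}) give $\lambda(g)\to0$ if $n=1$, and
$\lambda_1\to0$ if $n=2$. The images under $\lambda$ of $x$, $x^2$, $x^3$ and
(if $\lambda_4$ is present) $x^3(x+4)(x+3)$ form a $\ZZ_2$-basis of the
target. So the required equalities can be achieved by changing $g$ by a
sequence which tends to zero 2-adically.\qed

By (\ref{4.1}), $U_\Gamma-1$ is divisible by $(q-1)^n$ and by $(q+1)^n$.
Hence $U_\Gamma\in1+\varpi^n\cA$, and its symbol is
\begin{equation}\label{5.4}
f=w_+(\Gamma),\qquad g=w_-(\Gamma)+3^n\big(f(x)-f(X)\big).
\end{equation}
Let $L_n\subset\Sigma_n$ be the set of sums of these symbols, for test graphs
with $2n$ vertices. It is a group, because a special bead can be negated.
Replacing a vertex by a triangle shows that
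\begin{equation}\label{5.5}
(f,g)\in L_n\ \Longrightarrow\ (f,3g)\in L_{n+1}.
\end{equation}

\begin{lemma}\label{l5.2}
The group $L_n$ is dense in $\Sigma_n$ for all $n\ge1$.
\end{lemma}

\pr{Lemma}{l5.2}
We need the following computation, which is done in the Appendix.

\begin{lemma}\label{l5.3}
{\rm(i)} Every element of $(2x,x^2)R_\Delta$ is the first component of a pair
in $L_1$.

{\rm(ii)} $L_1$ contains $(0,g)$ for all
$g\in2x^3(x+4)\big(\ZZ+(x+3)^2R_\Delta\big)$.

{\rm(iii)} $L_2$ contains pairs for which $\lambda(g)$ equals
$(0,60,12,-36)$, $(0,60,12,126)$ and $(0,240,60,18)$. The group $L_3$
contains a pair with $\lambda(g)=(360,420,84,108)$. In all four cases
$f\in\ZZ[x]$.
\end{lemma}

By (i), it suffices to approximate pairs $(0,g)\in\Sigma_n$. For $R=R_\Delta$
this is immediate. For $R=\ZZ[[x]]$ we can make $f$ divisible by a high power
of $x$, and then subtract the small pair
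$(f,(x+4)f^2/x)\in\Sigma_1\subset\Sigma_n$.

Let $I_n$ be the set of $g$ with $(0,g)\in\Sigma_n$. Let $I'_n\subset I_n$ be
the closure of the set of $g$ with $(0,g)\in L_n$. Both are $\ZZ_2$-modules.
The kernel of $\lambda$ on $I_n$ is
\[
2x^3(x+4)\big(\ZZ_2+(x+3)^2\hR\big),
\]
and it lies in $I_n'$ by (ii) and (\ref{5.5}). Moreover,
\[
\lambda(I_n)\subset8\ZZ_2\times4\ZZ_2\times4\ZZ_2\times2\ZZ_2,
\]
where the first coordinate vanishes if $n=2$ and all of them vanish if $n=1$.

The pairs coming from $L_1$ through (\ref{5.5}) have $\lambda=0$. By (i), we
can use them to cancel the first components of the pairs in (iii). Thus the
first three vectors in (iii) lie in $\lambda(I'_n)$ for $n\ge2$, and the
fourth does for $n\ge3$. After division by $(8,4,4,2)$ and reduction modulo
2, they become
\[
(0,1,1,0),\quad(0,1,1,1),\quad(0,0,1,1),\quad(1,1,1,0).
\]
These vectors form a basis, and the first three span the subspace where the
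first coordinate is zero. Hence $\lambda(I_n')=\lambda(I_n)$, and
$I_n'=I_n$.\qed

\pr{Proposition}{p5.1}
Suppose that $H_r\in\cA$ and that $H_r(t,1)$ and $H_r(t,-1)$ tend to zero.
Then
\begin{equation}\label{5.6}
H_r\in\varpi\cA+o(1).
\end{equation}
Indeed, write $H_r=H_r(t,1)+hH_r'$. Then $2H'_r(t,-1)\to0$, so
$H_r'\in(q+1)\cA+o(1)$.

The relation $E_0=1$ gives $F_r(t,-1)\to1$, and (\ref{5.6}) settles the case
$n=1$. Suppose that $F_r/U_r=1+\varpi^nG_r+o(1)$. By Lemmas \ref{l5.1} and
\ref{l5.2}, there are elements $U_r'=1+\varpi^nG'_r$ of $\cU$ whose symbols
differ from those of $1+\varpi^nG_r$ by $o(1)$. By (\ref{5.1}) and
(\ref{5.6}), $G_r-G_r'\in\varpi\cA+o(1)$. Hence
$F_r/(U_rU_r')\in1+\varpi^{n+1}\cA+o(1)$.\qed

\noindent{\em Proof of Theorem~\ref{t1.3}, parts} (a) {\em and} (b).
The admissible series form a closed set, so a limit of series $V_K$ is
admissible. Conversely, let $F$ be admissible. In case (a), Seifert's theorem
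gives knots $K_r$ with $\Delta_{K_r}\to1/F(t,1)$. In case (b), let $K_r=O$.
Apply Proposition~\ref{p5.1} to $F_r=F/V_{K_r}$ with $n=N$. For large $r$,
the series $V_{K_r}U_r$ satisfies the required congruence. It is the
expansion of a knot, because only test graphs over $\delta=1$ were used.\qed

\pr{Corollary}{c1.1}
Write $V_{K'}/V_K=1+h^nH$, so that the difference in question is
$\Delta_K^{2n}H(t,1)$. We have $H(q,q)=0$ by (\ref{A1}) and $H(t,-1)=0$ by
(\ref{A2}). So $H(t,1)$ is divisible by $x$ and by 2.

For the second claim, observe that every series in
\begin{equation}\label{5.7}
1+(q^2-1)^3(q^2+1)(q^4+1)\,\sigma_1\cA
\end{equation}
is admissible: it has $E_F\equiv1\pmod{h^3}$, and it equals 1 at $t=q$ and at
$q=i,\zeta^{\pm1}$. For $Q\in\ZZ[x]$ this set contains a series
$1+32xQh^n+\cdots$ with polynomial coefficients. Realize it modulo $h^{n+1}$
by part (b), and take the connected sum with $K$.\qed

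\section{Cancellation of poles}\label{s6}

Fix $\Delta$ and put $B=\Delta(x_1)/\Delta(x)$.

\begin{proposition}\label{p6.1}
Let $K$ be a knot whose Alexander polynomial is a power of $\Delta$. For
every $N$ there is a knot $K'$ such that $V_{K\#K'}\equiv B^k\pmod{h^N}$,
where $k\ge0$ is divisible by $2^N$.
\end{proposition}

\pr{Proposition}{p6.1}
Put $\delta=\Delta_K$. Let $\cS$ be the set of knots whose Alexander
polynomial is a power of $\Delta$ and whose Alexander module is annihilated
by $\delta$. It contains $K$ and is closed under connected sum. For
$J\in\cS$ write
\[
\log\left(\frac{\Delta_J(x)}{\Delta_J(x_1)}\,V_J\right)
=\sum_{n\ge1}\varphi_n(J)\,\eta^n,\qquad q=e^\eta .
\]
The $\varphi_n$ are additive. By Lemma~\ref{l2.1}, their polar parts form a
vector $\pi(J)$ in the finite-dimensional space
\[
\mathcal P=\bigoplus_{0<n<N}\delta^{-2n}\QQ[x]\,/\,\QQ[x].
\]

We claim that every nonzero real linear functional $l=(l_n)$ on $\mathcal P$
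takes a negative value on $\pi(\cS)$. Let $n$ be the largest index with
$l_n\ne0$. Let $\Gamma$ be a $2n$-gon with opposite vertices joined by edges
with bead 1. Put the bead $x/\delta$ on each side, and multiply one of these
beads by $\pm t^a$. A side of zero weight contributes zero, so a root runs
around the polygon, and
\[
w_+(\Gamma)=\pm(x/\delta)^{2n}(t^a+t^{-a}).
\]
Since $x$ is prime to $\delta$, these functions span the $n$th summand of
$\mathcal P$. Choose $a$ and the sign so that $l_n(w_+(\Gamma))<0$. The knots
of Proposition~\ref{p4.1} lie in $\cS$, and
\[
l\big(\pi(K(m,\ldots,m))\big)=2^n\,l_n(w_+(\Gamma))\,m^{2n}+O(m^{2n-1}).
\]
This is negative for large $m$, which proves the claim.

The convex cone generated by $\pi(\cS)$ is therefore the whole space. So
$-\pi(K)$ is a nonnegative combination of vectors $\pi(J)$, and the
coefficients can be taken rational. Clearing denominators, we obtain a knot
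$J\in\cS$ which has $K$ as a summand and for which
$\varphi_1,\ldots,\varphi_{N-1}$ are polynomials.

Let $\varphi_n$ be the first of them which is not zero. By (\ref{A1}),
$\varphi_n(0)=0$. After replacing $J$ by a connected sum of copies of itself,
we have $\varphi_n\in2^{n+1}x\ZZ[x]$. By Lemma~\ref{l5.3}(i), (\ref{5.5}) and
(\ref{4.1}), a summand with trivial Alexander polynomial cancels $\varphi_n$.
It leaves the earlier terms unchanged and keeps the later ones polynomial. We
continue until $\varphi_1=\cdots=\varphi_{N-1}=0$, and then take the sum of
$2^N$ copies of the resulting knot.\qed

\noindent{\em Proof of Theorem~\ref{t1.3}, part} (c).
Let $F$ be admissible, and choose $K_0$ with $\Delta_{K_0}=\Delta$. Apply
Proposition~\ref{p5.1} to the constant sequence $F/V_{K_0}$. This gives
$F\equiv V_{K_1}/V_{K_2}\pmod{h^N}$, where $\Delta_{K_2}$ is a power of
$\Delta$. Let $K_2'$ be the knot which Proposition~\ref{p6.1} assigns to
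$K_2$. Then $K=K_1\#K_2'$ satisfies (\ref{1.8}).

Conversely, $B(q,q)=1$ and $E_B\equiv1\pmod{(2,h)}$, and the values of $B$ at
the points in (\ref{A4}) and (\ref{A5}) are units of $\ZZ_2[\zeta]$. So
$E_{B^k}$ and these values of $B^k$ tend to 1 as $k$ tends to zero
2-adically. The conditions for $F$ now follow from those for $V_K$ by letting
$N\to\infty$ in (\ref{1.8}).\qed

\pr{Proposition}{p1.1}
Choose an odd prime $p$ with $\Delta\not\equiv1\pmod p$, a primitive $p$th
root of unity $\zeta_p$, and a knot $K_0$ with $\Delta_{K_0}=\Delta$. The
series
\[
F=V_{K_0}\cdot\big(1+\varpi^p(q^2+1)(q^4+1)\,\sigma_1\Delta^{-p}\big)
\]
has the required denominators, and it is admissible by (\ref{5.7}).

Put $\mathcal O=\ZZ_p[\zeta_p]$. The map
$H\mapsto\Delta(t^p+t^{-p}-2)\,H(t,\zeta_p)$ is continuous from
$R_\Delta[[h]]$ to the $p$-adic completion of $\mathcal O[x,\Delta^{-1}]$. By
\cite{Wi,MW}, it sends every $V_K$ with $\Delta_K=\Delta$ to a polynomial,
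namely the Akutsu-Deguchi-Ohtsuki invariant of $K$. Let $A$ be the image of
$V_{K_0}$. Then $A\equiv\Delta^{p-1}$ modulo $\zeta_p-1$.

If $F$ were a limit of series $V_K$, a nonzero constant multiple of
$\sigma_1A\Delta^{-p}$ would lie in the closure of $\mathcal O[x]$. The
constant can be cancelled, because $\FF_p[x]\to\FF_p[x,\Delta^{-1}]$ is
injective. Reducing modulo $\zeta_p-1$, we would get $x/\Delta\in\FF_p[x]$,
which is false.\qed

\section{Discussion}

Theorem~\ref{t1.3} describes the finite sets of coefficients $d_m^{(n)}$ for
all knots, and the finite sets of whole lines for knots with $\Delta_K=1$. We
have not determined the exact range of $(P^{(1)},\ldots,P^{(n)})$ for a fixed
$\Delta\ne1$. In part (c) the knot has Alexander polynomial $\Delta^{k+1}$,
and Proposition~\ref{p1.1} shows that further conditions appear when $k=0$.
By part (b), the closure of the set of series $V_K$ with $\Delta_K=\Delta$ is
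stable under multiplication by all admissible series in $1+h\,\ZZ[x][[h]]$.
The remaining question is essentially about the behavior of the lines at the
zeros of $\Delta$.

The knot in Theorem~\ref{t1.3} must depend on $N$, since there are
uncountably many admissible series. Our proof gives no useful bound on its
genus or crossing number.

It is natural to ask for the corresponding list for other simple Lie
algebras. For $sl_2$ only the prime 2 enters, and the expansion at $q=-1$ is
again given by a weight system. In higher rank one would first need a
substitute for Proposition~\ref{p2.1} at the relevant roots of unity.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\pr{Lemma}{l5.3}
Write each bead of a graph as $b=b(1)+(b-b(1))$. This shows that a connected
graph without self-loops, with beads in $\delta^{-1}\ZZ[t^{\pm1}]$, is an
integer combination of test graphs and of the graph with all beads 1. So
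formula (\ref{5.4}) gives an element of $L_n$ for any such graph, once the
values at $t=1$ are subtracted from $w_\pm$.

We put $T_a=t^a+t^{-a}$ and $u=x+3$. The $T_a$ with $a\in\ZZ$ span the ideal
$(2,x)$ of $\ZZ[x]$. We let $\delta$ run over the powers of $\Delta$ and
write $\delta_1=\delta(t_1+t_1^{-1}-2)$.

(i) In Lemma~\ref{l2.2} take $\phi=t_1^a(t_1-1)(t_2-1)/\delta_1$. Then
$f=-xT_a/\delta$, and these elements span $(2x,x^2)R_\Delta$.

(ii) If $\Theta(t,t^{-1},1)=0$, the symbol is $(0,-\Theta(t,t,t^{-2}))$.
Consider the invariant Laurent polynomials
\[
\Pi=\prod_j(t_j+t_j^{-1}-2),\qquad S=3+\sum_j(t_j+t_j^{-1}),\qquad
S'=6S-6+\sum_{j\ne k}t_j/t_k .
\]
At $(t,t,t^{-2})$ they equal $x^3(x+4)$, $u^2$ and $2u^3$. At $(t,t^{-1},1)$
the polynomial $\Pi$ vanishes.

An invariant integer Laurent polynomial $\Theta$ comes from an integer $\phi$
as soon as it vanishes at $(1,1,1)$ and its restrictions to both curves are
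even. To see this, expand it in orbit sums. A sum over an orbit of 12
monomials has even restrictions. The orbits of 6 monomials are those of
$t_1^k$ and $(t_1/t_2)^k$, $k>0$. Modulo 2, their sums restrict to
$(t,t^{-1},1)$ and $(t,t,t^{-2})$ as $(0,T_{2k})$ and $(T_{2k},0)$. So their
coefficients in $\Theta$ are even. The constant term is then divisible by 12,
since $\Theta(1,1,1)=0$.

Apply this to $\Theta=2\Pi S^k$ and $\Theta=\Pi S'S^k$. We obtain the symbols
$(0,2x^3(x+4)u^j)$ for all $j\ge0$ except $j=1$. Next take
\[
\phi=t_1^{a+1}\,\Pi\,(t_1-t_3)(t_2-t_3)/\delta_1 .
\]
Since $t^3+t^{-3}-2=xu^2$, we get
$\Theta(t,t,t^{-2})=2x^4(x+4)u^2T_a/\delta$. The span of these functions
contains $2x^5(x+4)u^2R_\Delta$. As $R_\Delta=\ZZ[x]+x^2R_\Delta$, statement
(ii) follows.

(iii) A double edge with beads $t^a,t^b$ acts diagonally on $\fg_\pm$. Its
eigenvalues are read off from (\ref{2.5}), with a change of sign on the odd
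vectors. Put $k=a-b$. On the weight $j\beta$ the eigenvalue is
$2t^{j(a+b)/2}$ times the following factor:
\[
\begin{array}{c|ccc}
&j=0&j=\pm1&j=\pm2\\ \hline
\fg_+&T_k&T_{k/2}&\\
\fg_-&4T_{2k}-T_k&T_{k/2}(2T_k-1)&2(2T_k-1)
\end{array}
\]
Join two double edges, with beads $t^a,t^b$ and $t^c,t^d$, into a necklace.
Put $l=c-d$ and $m=(a+b+c+d)/2$. Taking the supertrace, we find
\begin{align*}
w_+&=T_kT_l+T_{k/2}T_{l/2}T_m,\\
w_-&=(4T_{2k}-T_k)(4T_{2l}-T_l)
+(2T_k-1)(2T_l-1)(4T_{2m}-T_{k/2}T_{l/2}T_m).
\end{align*}
The values at $t=1$ are 12 and 36.

For $n=3$ we use the triangular prism, with the bead $t$ on a pair of
corresponding sides of the two triangles. With suitable vertex orientations,
$w_\pm$ is the supertrace on $\fg_\pm\otimes\fg_\pm$ of the action of the two
beads times the cube of half the Casimir tensor. Half the Casimir tensor has
eigenvalues $-2,-1,1$ on the summands $M_1,M_3,M_5$ for $\fg_+$. It has
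eigenvalues $-6,-5,-3,0,4$ on $M_1,M_3,\ldots,M_9$ for $\fg_-$. With
$\chi_k(t)=\sum_{|j|\le k}t^j$, this gives
\begin{align*}
w_+&=-8-\chi_1(t)+\chi_2(t),\\
w_-&=-216-125\chi_1(-t)-27\chi_2(-t)+64\chi_4(-t).
\end{align*}

Substitution into (\ref{5.4}) yields the following symbols. The first three
rows are necklaces, listed by $(k,l,m)$.
\[
\begin{array}{c|l|l}
& f & g\\ \hline
(1,1,0)&x^2+6x&7x^4+40x^3+60x^2\\
(1,1,2)&x^3+9x^2+22x&7x^6+64x^5+199x^4+232x^3+60x^2\\
(1,2,\frac12)&x^3+7x^2+16x&7x^6+76x^5+295x^4+472x^3+240x^2\\
\mbox{prism}&x^2+4x&37x^4+232x^3+420x^2+360x
\end{array}
\]
Reducing $g$ by the relation $x^4=-4x^3$ and evaluating $g'(-3)$, we get the
four vectors in (iii).\qed

\end{document}
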